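# Optimal testing for principal components without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test that a given vector is a principal direction, assuming only the reflection symmetry that makes this direction independent of the choice of a scatter matrix. We construct sign-based tests whose level holds at every sample size and in every dimension, with unknown location and no moment or eigengap condition. In fixed dimension, a single such test attains the parametric power bound at every density with finite information. At elliptical densities this is the bound of Hallin, Paindaveine and Verdebout (2010), so ellipticity can be dropped at no asymptotic cost. Our main result determines the cost when the dimension $k$ grows with the sample size $n$. Over well-conditioned log-concave densities, and for $(\log n)^4\le k\le n^{1/4}$, the minimax fraction of the sample lost by not knowing the density is of exact order $\log k/\log n$. For $k\le n^{1/4}$, full efficiency is therefore attainable if and only if $k=n^{o(1)}$. Under ellipticity it remains attainable when $k$ grows as a power of $n$.

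## 1. Introduction

This section describes the problem and the results with few formulas. A reader who wants only the tests may continue with Sections 2.2 and 4.1. The main result is Proposition 5.1.

### 1.1. Testing a principal direction

Let $X_1,\dots,X_n$ be independent copies of a $k$-dimensional random vector. The hypothesis that a specified unit vector $\beta^0$ is a principal direction was treated by Anderson (1963) for Gaussian samples and by Tyler (1981) for elliptical samples with finite fourth moments. Hallin, Paindaveine and Verdebout (2010), henceforth HPV, removed the moment condition. Each of their signed-rank tests is asymptotically valid under ellipticity and optimal at one radial density chosen in advance. Later work has addressed vanishing eigengaps [Paindaveine, Remy and Verdebout (2020)] and high-dimensional spiked elliptical models [Wang, Yang and Han (2026)].

The aim of this line of work is inference that stays valid, and loses no power, when the density is unknown. Ellipticity limits that aim considerably, since it reduces a density in $k$ variables to a matrix and a function of one variable. It is also more than the problem needs.

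Call $\beta^0$ a *symmetry direction* if the distribution is invariant under reflection in some hyperplane orthogonal to $\beta^0$. Such a vector is an eigenvector of every translation-invariant, orthogonally equivariant scatter functional defined at that distribution. For an elliptical distribution, the symmetry directions are exactly the eigenvectors of the shape matrix. We therefore consider

$$\mathcal H_0:\quad \beta^0\text{ is a symmetry direction}.$$

This contains the eigenvector hypothesis of HPV. It allows the other $k-1$ coordinates to be skewed, multimodal or nonlinearly dependent. As in HPV, the alternatives are small rotations of a null distribution.

Related symmetry hypotheses are tested by Hudecová and Šiman (2021), Huang and Sen (2023) and Cholaquidis et al. (2026). Efficient signed-rank inference under independent components is due to Ilmonen and Paindaveine (2011). Our question is how much power must be lost under $\mathcal H_0$ by not knowing the density.

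### 1.2. Adaptivity and dimension

For fixed $k$, nothing is lost. We give one test that has level $\alpha$ under all of $\mathcal H_0$, for every $n$, and is locally asymptotically maximin at every density with finite information. This part belongs to the tradition of Stein (1956), Stone (1975) and Bickel (1982).

The main result concerns growing $k$. We measure a test by the fraction of the sample it wastes, relative to the parametric bound for a known density. Over log-concave densities with bounded condition number, we prove that

$$\text{minimax efficiency loss}\ \asymp\ \frac{\log k}{\log n},\qquad (\log n)^4\le k\le n^{1/4}. \tag{1.1}$$

The upper bound holds for all $k\ge2$. Although the nuisance is a function of $k$ variables, any fixed efficiency below one is thus reached with a sample size polynomial in $k$. When $k$ is a positive power of $n$, however, no test is fully efficient. On the elliptical subclass, the loss of our test is $O(1/k)$ for $k$ up to a power of $n$. Within these classes, ellipticity starts to matter exactly when $\log k$ becomes comparable to $\log n$.

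The tests combine known devices: sample splitting, score estimation through integration by parts [Cox (1985), Hyvärinen (2005)], sign randomization, and maximization of a $p$-value over a confidence set [Berger and Boos (1994)].

The closest antecedent of (1.1) is Bizeul and Klartag (2025), who found the same rate for Lipschitz regression. Our upper bound uses a recent polynomial approximation theorem from that line of work (Lemma A.1). A regression lower bound does not give a testing lower bound, because a test need not estimate the score. We instead construct densities that carry strictly more information than a Gaussian density, in every direction, but cannot be distinguished from it.

The efficiency statements are local, and the constants have not been optimized. We do not treat the eigenvalue hypothesis of HPV.

### 1.3. Outline of the paper

Section 2 introduces the densities and the spaces in which scores are estimated. Section 3 gives the parametric bounds. Section 4 constructs the tests and treats fixed dimension. Section 5 treats growing dimension. Proofs are in the Appendix.

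### 1.4. Notation

We choose coordinates in which $\beta^0=e_1$, put $d=k-1$, and write $x=(x_1,z')'$ with $z\in\mathbb R^d$. We identify $\mathbb R^d$ with $e_1^\perp$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The vector $Y$ has density $f$, and $\|\cdot\|_q$ is the corresponding $L^q$ norm.

Fix a level $\alpha$ and a target power $\gamma$, with $0<\alpha<\gamma<1$. Let $\rho^2$ be the upper $\alpha$-quantile of $\chi^2_d$. Put $\pi(\nu)=\mathrm P[\chi_d^2(\nu)>\rho^2]$, where $\nu$ is the noncentrality parameter, and define $\nu_k$ by $\pi(\nu_k)=\gamma$. Positive constants $c,C$ may change from line to line. They depend at most on $\alpha$, $\gamma$ and the constant $\kappa$ below.

## 2. Main assumptions

### 2.1. Reflection-symmetric densities

For $\tau\in e_1^\perp$, let $O_\tau=\exp(\tau e_1'-e_1\tau')$. This rotation turns $e_1$ towards $\tau$ through the angle $|\tau|$. The observations are copies of

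$$X=\theta+O_\tau Y,\qquad \theta\in\mathbb R^k,$$

where $f$ is even in its first argument. Their joint law is $\mathrm P_{\theta,\tau;f}$, and $\mathcal H_0$ holds at $\tau=0$.

Translations along $e_1$ and these rotations are generated by

$$D_1=\partial_1,\qquad D_j=x_1\partial_j-x_j\partial_1\quad(j=2,\dots,k).$$

Write $D_v=\sum_jv_jD_j$. The two assumptions below are needed for power only.

**Assumption (A).** The density $f$ is even in $y_1$, and the distributional derivatives $D_j\sqrt f$, $j=1,\dots,k$, are square-integrable.

Under (A), the scores $\ell_j=-2D_j\sqrt f/\sqrt f$ are odd in $y_1$. For smooth compactly supported $g$,

$$\mathrm E[D_jg(Y)]=\mathrm E[\ell_j(Y)g(Y)]. \tag{2.1}$$

Partition $\ell=(\ell_1,\ell_z')'$ and $\Gamma=\mathrm E[\ell\ell']$ accordingly. Then $\Gamma_{11}>0$, and we put

$$b=\Gamma_{z1}/\Gamma_{11},\qquad J_f=\Gamma_{zz}-\Gamma_{11}bb'.$$

The matrix $J_f$ is the information for $\tau$ when $f$ is known and $\theta_1$ is not.

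Statements uniform in $k$ require a quantitative class. Fix $\kappa\ge8$.

**Assumption (B).** The density $f=e^{-V}$ is centered and even in $y_1$, the function $V$ is twice continuously differentiable, and

$$\kappa^{-1}I_k\preceq\nabla^2V\preceq\kappa I_k,\qquad J_f\succeq\kappa^{-1}I_d.$$

Let $\mathcal F_k$ be the class of these densities, and $\mathcal E_k$ its elliptical members.

Under (B), the Poincaré inequality holds with constant $\kappa$, and Lipschitz functions have Gaussian concentration [Bakry, Gentil and Ledoux (2014)]. For unit $v$, the centered variables $v'Y$ and $v'\nabla V(Y)$ are thus sub-Gaussian, and $v'\ell=D_vV$ is subexponential, with constants depending only on $\kappa$. In particular, (A) holds, (2.1) extends to polynomials, and

$$\|\Gamma\|\le C,\qquad \Gamma_{11}=\mathrm E[\partial_1^2V]\ge\kappa^{-1},\qquad |b|\le C.$$

### 2.2. Score spaces

Split the sample into three blocks of sizes $n_0$, $n_0$ and $n_1=n-2n_0$, where $n_0=\lceil n^{3/4}\rceil$. Let $\hat m$ solve $\sum_i\tanh(X_{i1}-m)=0$, the sum running over the first block.

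A *score space* $\mathcal G$ is a finite-dimensional space of smooth functions that are odd in $x_1$. It may depend on the first block. Its approximation error is

$$\delta(f,\mathcal G)=\sup_{|v|=1}\ \inf_{g\in\mathcal G}\|v'\ell-g\|_2^2 .$$

We use two score spaces.

The *polynomial space* $\mathcal G_{\rm pol}$ consists of the polynomials that are odd in $x_1$ and have total degree at most

$$M=\lfloor a_0\log n/\log k\rfloor.$$

Here $a_0$ is a small absolute constant, fixed in Lemma 5.1.

The *local space* $\mathcal G_{\rm loc}$ is intended for fixed $k$ and arbitrary tails. Fix smooth, compactly supported functions $g^{(1)},g^{(2)},\dots$, odd in $x_1$, whose span is uniformly dense among the continuous functions that are odd in $x_1$ and vanish at infinity. Let $N\le\log n$ be the largest integer for which the first $N$ functions vanish outside the ball of radius $\log n$ and have all derivatives of order at most two bounded by $\log n$. Put $\mathbf g=(g^{(1)},\dots,g^{(N)})'$. Let $\hat G$ be the average of $\mathbf g\mathbf g'(X_i-\hat me_1)$ over the first block. Then $\mathcal G_{\rm loc}$ is spanned by the functions $u'\mathbf g$, where $u$ is an eigenvector of $\hat G$ with eigenvalue at least $1/\log n$.

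## 3. Local asymptotic normality and parametric bounds

### 3.1. Fixed dimension

Let $f_{s,\tau}$ be the density of $se_1+O_\tau Y$. Under (A),

$$\sqrt{f_{0,\tau}}-\sqrt f=-\int_0^1(D_\tau\sqrt f)\circ O_{u\tau}'\,du,$$

and a similar formula holds for translations. Rigid motions act isometrically and strongly continuously on $L^2(dx)$. Hence the family $f_{s,\tau}$ is differentiable in quadratic mean at the origin, with score $\ell$, and

$$\big\|\sqrt{f_{s,\tau}}-\sqrt f\big\|_{L^2(dx)}\le\tfrac12\|\Gamma\|^{1/2}(|s|+|\tau|). \tag{3.1}$$

The family is therefore locally asymptotically normal. For nonsingular $J_f$, the local asymptotic maximin power against $n\tau'J_f\tau\ge\nu$, with $f$ known and $\theta_1$ unspecified, is $\pi(\nu)$ [Le Cam (1986), Section 11.9].

Suppose that $f$ is elliptical, with radial density $f_1$ and shape eigenvalues $\lambda_1,\dots,\lambda_k$. In an eigenbasis, direct calculation gives $b=0$ and

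$$J_f=\frac{\mathcal J_k(f_1)}{k(k+2)}\operatorname{diag}\Big(\frac{(\lambda_1-\lambda_j)^2}{\lambda_1\lambda_j}\Big)_{j=2}^k, \tag{3.2}$$

where $\mathcal J_k(f_1)$ is HPV's radial information for shape. Our bound then coincides with theirs.

### 3.2. Growing dimension

The same bound holds uniformly over $\mathcal F_k$. For $u\in\mathbb R^d$, let $\mathrm P_u=\mathrm P_{\theta,\tau;f}$ with $\tau=(nJ_f)^{-1/2}u$ and $\theta=-(b'\tau)e_1$. Put

$$\xi=J_f^{-1/2}(\ell_z-b\ell_1),\qquad \Delta=n^{-1/2}\sum_{i=1}^n\xi(X_i).$$

**Proposition 3.1.** *Let $f\in\mathcal F_k$, $k\le n^{1/4}$ and $\nu\le\nu_k$.*

*(i) If a test has size at most $\alpha+\eta$ under $\mathrm P_0$, with $\eta\ge0$, then its power under $\mathrm P_u$, averaged over the sphere $|u|^2=\nu$, is at most $\pi(\nu)+C(\eta+n^{-1/16})$.*

*(ii) The test rejecting when $|\Delta|>\rho$ has size $\alpha$, and power $\pi(\nu)$ on that sphere, up to errors of at most $Cn^{-1/16}$.*

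The next lemma converts differences in power into differences in sample size.

**Lemma 3.1.** *We have $\nu_k\le Ck$ and, for $0\le t\le1$,*

$$\pi((1+t)\nu_k)\ge\gamma+ct,\qquad \pi((1-t)\nu_k)\le\gamma-ct .$$

## 4. Sign-based tests for principal directions

### 4.1. Construction and finite-sample validity

Let $\hat{\mathrm E}$ denote the average over the points $X_i-\hat me_1$ of the second block. In imitation of (2.1), define $\hat g_1,\dots,\hat g_k\in\mathcal G$ by

$$\hat{\mathrm E}[\hat g_jg]=\hat{\mathrm E}[D_jg]\qquad\text{for all }g\in\mathcal G. \tag{4.1}$$

By Gram–Schmidt orthogonalization, choose $\psi\in\mathcal G^d$ such that

$$\hat{\mathrm E}[\psi\psi']=I_d,\qquad \hat{\mathrm E}[\psi\hat g_1]=0,\qquad \hat g_2,\dots,\hat g_k\in\operatorname{span}(\hat g_1,\psi_1,\dots,\psi_d). \tag{4.2}$$

Any measurable choice will do. The test does not reject if $n_1\le0$, if $\dim\mathcal G<k$, or if the empirical inner product is degenerate on $\mathcal G$.

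In the remaining formulas, sums run over the third block. For $m\in\mathbb R$ and $\sigma\in\{-1,1\}^{n_1}$, let

$$S_\sigma(m)=n_1^{-1/2}\sum_i\sigma_i\psi(X_i-me_1),$$

and write $S(m)$ when all signs are positive. Define

$$p(m)=2^{-n_1}\#\{\sigma:|S_\sigma(m)|\ge|S(m)|\},$$

$$\mathcal I=\Big\{m:\Big|\sum_i\tanh(X_{i1}-m)\Big|\le\sqrt{2n_1\log(2n)}\Big\}.$$

The test rejects $\mathcal H_0$ when

$$\sup_{m\in\mathcal I}p(m)\le\alpha-1/n.$$

We denote it by $\phi_{\rm pol}$ or $\phi_{\rm loc}$, according to the score space.

**Proposition 4.1.** *For all $n$ and $k$, both tests have level $\alpha$ at every distribution in $\mathcal H_0$.*

### 4.2. Local powers

Put $L=n^a$, where $a$ is the absolute constant of Lemma 4.1. Let $\mathcal T$ be the set of maps $Ty=O_ty+se_1$ with $|t|+|s|\le n^{-1/4}$. Call $\mathcal G$ *regular at $f$* if $k\le\dim\mathcal G\le L$, identity (2.1) holds on $\mathcal G$, and

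$$\big\|(1+|Y|)^2\,(|g|+|\nabla g|+\|\nabla^2g\|)(TY)\big\|_4\le L\|g\|_2\qquad(g\in\mathcal G,\ T\in\mathcal T). \tag{4.3}$$

Let $\omega_f=\min_{|m|\le1}\mathrm E[\cosh^{-2}(Y_1-m)]$. This is always positive, and it is bounded away from zero on $\mathcal F_k$.

It suffices to compute powers at $\theta=0$. A shift of the data along $e_1$ leaves the tests unchanged. A shift orthogonal to $e_1$ amounts to translating $\mathcal G$ and adding a multiple of $D_1$ to each $D_j$, and the latter change does not affect (4.2). The space $\mathcal G_{\rm pol}$ is invariant under such translations.

**Lemma 4.1.** *There is an absolute constant $a>0$ for which the following holds once $n$ exceeds a bound depending only on $\alpha$. Let $f$ satisfy (A), let $\theta=0$, and suppose that $k$, $\sqrt n|\tau|$, $\|\Gamma\|$ and $1/\omega_f$ are at most $L$.*

*(i) With probability at least $1-2/n$, we have $|\hat m|\le n^{-1/4}/2$.*

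*(ii) Condition on a first block for which this inequality holds, $\mathcal G$ is regular at $f$, and $\delta_*:=\delta(f,\mathcal G)+n^{-1/5}\le\Gamma_{11}/2$. Then the rejection probability is at least*

$$\pi\Big(n_1\big[\tau'J_f\tau-\delta_*(1+2|b|^2)|\tau|^2\big]_+\Big)-n^{-1/9}.$$

### 4.3. Optimality in fixed dimension

**Proposition 4.2.** *Fix $k$, $\theta$ and any $f$ satisfying (A). For every sequence $\tau_n=O(n^{-1/2})$,*

$$\liminf_{n\to\infty}\big\{\mathrm E_{\theta,\tau_n;f}[\phi_{\rm loc}]-\pi(n\tau_n'J_f\tau_n)\big\}\ge0.$$

*Thus $\phi_{\rm loc}$ is locally asymptotically maximin at all such densities with nonsingular $J_f$ simultaneously.*

Compare this with Proposition 6.2 of HPV, using (3.2) and their notation. At radial density $f_1$, the asymptotic relative efficiency of $\phi_{\rm loc}$ with respect to their test with score function $K$ is at least

$$\mathcal J_k(f_1)\mathcal J_k(K)/\mathcal J_k^2(K,f_1).$$

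This ratio is at least one, and exceeds one unless $K=K_{f_1}$.

## 5. Minimax relative efficiencies in growing dimension

Define the *efficiency loss* $\varepsilon(\phi,\mathcal F)$ of a test $\phi$ over a class $\mathcal F$ as the infimum of those $\varepsilon\in[0,1]$ for which $\mathrm E_{\theta,\tau;f}[\phi]\ge\gamma$ whenever

$$f\in\mathcal F,\qquad\theta\in\mathbb R^k,\qquad\sqrt n|\tau|\le k\log n,\qquad(1-\varepsilon)\,n\tau'J_f\tau\ge\nu_k .$$

A test with loss $\varepsilon$ achieves with $n$ observations what the parametric bound allows with $(1-\varepsilon)n$. The restriction on $|\tau|$ localizes the problem. By Lemma 3.1, the critical ellipsoid $n\tau'J_f\tau=\nu_k$ lies well inside it.

**Proposition 5.1.** *There are constants $c,C,n_*$, depending only on $\alpha,\gamma,\kappa$, such that the following hold for $n\ge n_*$.*

*(i) For every $k\ge2$,*

$$\varepsilon(\phi_{\rm pol},\mathcal F_k)\le C\,\frac{\log k}{\log n}.$$

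*(ii) Let $(\log n)^4\le k\le n^{1/4}$. Every test $\phi$ that has level $\alpha$ under $\{\mathrm P_{0,0;f}:f\in\mathcal F_k\}$ satisfies*

$$\varepsilon(\phi,\mathcal F_k)\ge c\,\frac{\log k}{\log n}.$$

*This remains true if $\theta=0$ is known and $f$ is known to be even in every coordinate, with covariance matrix $\operatorname{diag}(4,1,\dots,1)$.*

*(iii) For $2\le k\le n^{a_0/2}$,*

$$\varepsilon(\phi_{\rm pol},\mathcal E_k)\le C\min\Big\{\frac1k,\frac{\log k}{\log n}\Big\}.$$

*In particular, if $2\le k_n\le n^{1/4}$, a sequence of level-$\alpha$ tests with vanishing loss over $\mathcal F_{k_n}$ exists if and only if $\log k_n/\log n\to0$.*

In the submodel of (ii), we have $b=0$. Proposition 3.1(ii) shows that the parametric bound is attained there once $f$ is known. The loss is therefore caused by the unknown density alone.

The two upper bounds rest on the following lemma.

**Lemma 5.1.** *There is an absolute constant $a_0\in(0,1/9]$ with the following property. If $M\ge2$ and $n$ exceeds a bound depending only on $\kappa$, then $k\log n\le L$, and $\mathcal G_{\rm pol}$ is regular at every $f\in\mathcal F_k$. Moreover,*

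$$\delta(f,\mathcal G_{\rm pol})\le C/M\quad(f\in\mathcal F_k),\qquad \delta(f,\mathcal G_{\rm pol})\le C/k\quad(f\in\mathcal E_k).$$

The lower bound rests on a family whose extra information cannot be detected from the sample.

**Lemma 5.2.** *Let $1\le\lambda\le4$, and let $f_0$ be the centered Gaussian density with covariance matrix $\Sigma_0=\operatorname{diag}(\lambda,1,\dots,1)$. For large $n$ and $(\log n)^4\le k\le n^{1/4}$, there is a probability measure $\Pi$ on densities $f=e^{-V}$ with the following properties.*

*(i) Each $f$ is even in every coordinate, has covariance matrix $\Sigma_0$, and satisfies*

$$\tfrac18I_k\preceq\nabla^2V\preceq2I_k,\qquad J_f\succeq\Big(\frac{(\lambda-1)^2}{\lambda}+c\,\frac{\log k}{\log n}\Big)I_d.$$

*(ii) The total variation distance between $\int f^{\otimes n}\,d\Pi(f)$ and $f_0^{\otimes n}$ is at most $C/n$.*

The Gaussian information is $J_{f_0}=\lambda^{-1}(\lambda-1)^2I_d$, and Proposition 5.1(ii) uses $\lambda=4$.

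The case $\lambda=1$ shows that, without an eigengap, the loss can be total. If $k$ is a positive power of $n$, then $J_f$ is bounded away from zero. Yet $f_0$ is invariant under rotations. So every level-$\alpha$ test has $\Pi$-average power at most $\alpha+C/n$ against any rotation, however large.

## Appendix

We use three standard results.

**(R1)** [Bentkus (2005)] Let $U_i$ be independent centered vectors in $\mathbb R^d$ whose sum has covariance $I_d$. On convex sets, the law of the sum differs from $\mathcal N(0,I_d)$ by at most $Cd^{1/4}\sum_i\mathrm E|U_i|^3$.

**(R2)** The total variation distance between $\mathcal N(\mu,\Sigma)$ and $\mathcal N(\tilde\mu,I)$ is at most $C(|\mu-\tilde\mu|+\|\Sigma-I\|_F)$. This follows from Pinsker's inequality.

**(R3)** [Bourgain (1991); see Bizeul and Klartag (2025), Section 2.1] There is an absolute constant $A>1$ such that $\|g\|_8\le A^M\|g\|_2$ for every polynomial $g$ of degree at most $M$, under every log-concave probability measure.

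**Proof of Lemma 3.1.** By Prékopa's theorem, $\mu\mapsto-\log(1-\pi(\mu^2))$ is convex. Its increment between $0$ and $\sqrt{\nu_k}$ is $\log((1-\alpha)/(1-\gamma))$, which is positive and free of $k$. Both power inequalities follow from convexity, together with $\sqrt{1+t}\ge1+t/3$ and $\sqrt{1-t}\le1-t/2$.

Finally, $\pi(\mu^2)\ge\Phi(\mu-\rho)$, where $\Phi$ is the standard normal distribution function, and $\rho^2\le d/\alpha$. Hence $\nu_k\le Ck$. ∎

**Proof of Proposition 3.1.** We may assume that $n$ is large. Put $t=u/\sqrt n$, so that $|t|^2\le Ck/n$. Let $f_t$ be the density of one observation under $\mathrm P_u$. Then $f_{rt}(x)=f(y(r))$, where $y(r)=O_{r\tau}'(x-r\theta)$.

Put $v=\tau/|\tau|$. For $j=1,2$, the $j$th derivative of $y(r)$ lies in $\operatorname{span}(e_1,v)$ and has norm at most $C|t|^j(1+|y_1|+|v'y|)$. Also,

$$\frac{d^2}{dr^2}\sqrt{f(y(r))}=\sqrt f\,\Big\{\tfrac14(\nabla V'\dot y)^2-\tfrac12\dot y'\nabla^2V\dot y-\tfrac12\nabla V'\ddot y\Big\}.$$

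By the moment bounds of Section 2.1, this has $L^2(dx)$ norm at most $C|t|^2$. Hence

$$\sqrt{f_t}=\sqrt f\,(1+t'\xi/2)+O(|t|^2)\quad\text{in }L^2(dx).$$

The vector $\xi$ is centered, has covariance $I_d$, and has uniformly subexponential projections. The exponential family $q_t=f\exp(t'\xi-H(t))$ therefore has the same expansion, with $H(t)=|t|^2/2+O(|t|^3)$. Thus $\mathrm Q_u=q_t^{\otimes n}$ is within $C\sqrt n|t|^2\le Ck/\sqrt n$ of $\mathrm P_u$ in total variation.

Under $q_t$, the vector $\xi$ has mean $t+O(|t|^2)$, covariance $I_d+O(|t|)$ in operator norm, and third absolute moment at most $Ck^{3/2}$. By (R1) and (R2), the law of $\Delta$ under $\mathrm Q_u$ differs from $\mathcal N(u,I_d)$ on convex sets by at most $Ck^{7/4}/\sqrt n\le Cn^{-1/16}$. This includes $u=0$ and proves (ii).

The average of the $\mathrm Q_u$ over the sphere has density $(1+O(n^{-1/8}))\Lambda(|\Delta|)$ with respect to $\mathrm P_0$. Here $\Lambda(|x|)$ is the spherical average of $\exp(u'x-\nu/2)$. It is nondecreasing in $|x|$ and has standard Gaussian mean one, so $\Lambda(\rho)\le1/\alpha$.

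Let $\phi^*=1\{|\Delta|>\rho\}$. For any test $\phi$, we have $(\phi^*-\phi)(\Lambda(|\Delta|)-\Lambda(\rho))\ge0$. Therefore

$$\mathrm E_0[\phi\Lambda]\le\mathrm E_0[\phi^*\Lambda]+\Lambda(\rho)\,\mathrm E_0[\phi-\phi^*].$$

Part (i) now follows from (ii). ∎

**Proof of Proposition 4.1.** Let $\{x_1=m_0\}$ be a hyperplane of symmetry. The variables $\tanh(X_{i1}-m_0)$ are centered and bounded by one. Hoeffding's inequality gives $\mathrm P[m_0\notin\mathcal I]\le1/n$.

Given the first two blocks, the vectors $\psi(X_i-m_0e_1)$ of the third block are independent and symmetrically distributed, because $\psi$ is odd in $x_1$. So $p(m_0)$ is a randomization $p$-value, and $\mathrm P[p(m_0)\le t]\le t$ for $t\ge0$. The union bound finishes the proof when $\alpha\ge1/n$. Otherwise the test never rejects. ∎

**Proof of Lemma 4.1.** In this proof, $L^C$ denotes a power of $L$ with an absolute exponent that does not depend on $a$. It absorbs constants and powers of $\log n$ for large $n$. Finitely many such powers occur, and we choose $a$ so that each is at most $n^{1/100}$.

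*Location.* By (3.1),

$$|\mathrm E\tanh(X_{i1}-m)-\mathrm E\tanh(Y_1-m)|\le\|\Gamma\|^{1/2}|\tau|\le L^Cn^{-1/2}.$$

The second expectation vanishes at $m=0$ and has slope at most $-\omega_f$ on $[-1,1]$. The empirical sums are decreasing in $m$. Hoeffding's inequality at $m=\pm L^Cn_0^{-1/2}$ gives (i). Applied to the third block, it also gives

$$\mathrm P\big[\mathcal I\subset[-r,r]\big]\ge1-2/n,\qquad r=L^Cn^{-1/2}. \tag{A.1}$$

*The second block.* Let $(g_l)$ be an $L^2(f)$-orthonormal basis of $\mathcal G$, and let $H$ be any of the functions $g_lg_{l'}$ and $D_jg_l$. By (4.3), $\|H(TY)\|_2\le L^C$ for $T\in\mathcal T$. Differentiating along the path $u\mapsto O_{ut}Y+use_1$ and using (4.3) again,

$$|\mathrm EH(TY)-\mathrm EH(Y)|\le L^Cn^{-1/4}. \tag{A.2}$$

The centered observations in the second block are copies of $TY$ for some $T\in\mathcal T$. By Chebyshev's inequality, outside an event of probability $L^Cn^{-1/4}$, all these functions satisfy

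$$|\hat{\mathrm E}H-\mathrm EH(Y)|\le L^Cn^{-1/4}. \tag{A.3}$$

Condition on such a second block. By (4.1) and (4.2), $\hat{\mathrm E}[\partial_1\psi]=0$. Thus (A.2) and (A.3) give, uniformly in $T\in\mathcal T$,

$$\|\mathrm E[\psi\psi'(TY)]-I_d\|_F+|\mathrm E[\partial_1\psi(TY)]|\le L^Cn^{-1/4}. \tag{A.4}$$

In particular, $\|\psi_l\|_2\le2$ for every $l$.

Write $\hat g=(\hat g_1,\dots,\hat g_k)'$. By (4.1), $\hat{\mathrm E}[(v'\hat g)^2]$ is the quadratic form of the inverse of $(\hat{\mathrm E}g_lg_{l'})$, evaluated at the vector $(\hat{\mathrm E}D_vg_l)$. By (2.1), its population version is the squared norm of the projection of $v'\ell$ onto $\mathcal G$. Hence

$$\hat{\mathrm E}[(v'\hat g)^2]\ge v'\Gamma v-\big(\delta(f,\mathcal G)+L^Cn^{-1/4}\big)|v|^2 .$$

For $v=(s,\tau')'$, we have

$$v'\Gamma v=\tau'J_f\tau+\Gamma_{11}(s+b'\tau)^2,\qquad |v|^2\le(1+2|b|^2)|\tau|^2+2(s+b'\tau)^2 .$$

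By (4.2), $|\hat{\mathrm E}D_\tau\psi|^2=\min_s\hat{\mathrm E}[(v'\hat g)^2]$. Using $2\delta_*\le\Gamma_{11}$ and (A.3), we find that $\mu:=\mathrm E[D_\tau\psi(Y)]$ satisfies

$$|\mu|^2\ge\tau'J_f\tau-\delta_*(1+2|b|^2)|\tau|^2. \tag{A.5}$$

*The third block.* Below, $\eta$ stands for a quantity of the form $L^Cn^{-1/8}$. Since $\mathrm E\psi(Y)=0$, Taylor's formula and (4.3) give

$$|\mathrm E\psi(O_\tau Y)-\mu|\le L^C|\tau|^2.$$

By (A.4), (R1) and (R2), the law of $S(0)$ is within $\eta$ of $\mathcal N(\sqrt{n_1}\mu,I_d)$ on convex sets.

Now let $\sigma$ be uniformly distributed. Outside an event of probability $\eta$, Chebyshev's and Markov's inequalities give

$$\Big\|n_1^{-1}\sum_i\psi\psi'(X_i)-I_d\Big\|_F+n_1^{-3/2}\sum_i|\psi(X_i)|^3\le\eta .$$

The conditional law of $S_\sigma(0)$ given the data is then within $\eta$ of $\mathcal N(0,I_d)$ on convex sets.

For $|m|\le r$, (A.4) and (4.3) yield

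$$\mathrm E|\partial_mS(m)|\le L^Cn^{1/4},\qquad \mathrm E|\partial_mS_\sigma(m)|\le L^C.$$

Integrating over $[-r,r]$,

$$\mathrm E\sup_{|m|\le r}|S(m)-S(0)|+\mathrm E\sup_{|m|\le r}|S_\sigma(m)-S_\sigma(0)|\le L^Cn^{-1/4},$$

and the second term is in fact at most $L^Cn^{-1/2}$. By Markov's inequality, outside a further event of probability $\eta$, the first supremum is at most $\eta$, and the second exceeds $\eta$ with conditional probability at most $\eta$.

Let $\bar F$ be the survival function of the $\chi_d$ distribution, whose density is bounded by one. Together with (A.1), these estimates show that

$$\sup_{m\in\mathcal I}p(m)\le\bar F(|S(0)|)+\eta$$

with probability at least $1-\eta$.

If $Z\sim\mathcal N(\sqrt{n_1}\mu,I_d)$, then $\bar F(|Z|)$ has a nonincreasing density, by the monotone likelihood ratio property. Hence

$$\mathrm P[\bar F(|Z|)\le\alpha-\eta]\ge(1-\eta/\alpha)\,\pi(n_1|\mu|^2).$$

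Combining this with the normal approximation of $S(0)$ and (A.5) proves (ii). ∎

**Proof of Proposition 4.2.** Reduce to $\theta=0$, translating the functions $g^{(l)}$ by a fixed vector. Put $G=\mathrm E[\mathbf g\mathbf g'(Y)]$.

The entries of $\mathbf g\mathbf g'$ have supremum, Lipschitz constant and support radius bounded by a power of $\log n$. On the event of Lemma 4.1(i), replacing $X_i-\hat me_1$ by $Y_i$ changes them by at most $n^{-1/4}$ times such a power. By Chebyshev's inequality, $\|\hat G-G\|\le n^{-1/8}$ with probability tending to one.

On that event, every $u$ in the retained eigenspace satisfies $\|u'\mathbf g\|_2^2\ge|u|^2/(2\log n)$. This gives (4.3) for large $n$.

Every $u$ in the discarded eigenspace satisfies $\|u'\mathbf g\|_2^2\le2|u|^2/\log n$. Since $N\to\infty$, each fixed finite combination of the $g^{(l)}$ is at vanishing $L^2(f)$ distance from $\mathcal G_{\rm loc}$. These combinations are dense in the infinite-dimensional subspace of $L^2(f)$ of functions odd in $y_1$. Hence $\delta(f,\mathcal G_{\rm loc})\to0$ and $\dim\mathcal G_{\rm loc}\to\infty$ in probability. Lemma 4.1 now gives the power bound, and Section 3.1 gives optimality. ∎

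The next lemma is not new. The Gaussian rate of approximation was announced by Bizeul in joint work with Klartag. Proofs appear in arXiv:2612.44755, with the sharp constant, and in Appendix H of arXiv:2612.27425. For completeness, we derive the version we need from the heat-flow calculus of Klartag and Putterman (2021).

**Lemma A.1.** *Let $f\in\mathcal F_k$ and $M\ge1$. Let $h$ be continuously differentiable, with $h$ and $\nabla h$ of polynomial growth. Then the squared $L^2(f)$ distance from $h$ to the polynomials of degree at most $M$ is at most $4\kappa M^{-1}\mathrm E|\nabla h|^2$.*

**Proof.** Rescale so that $\nabla^2V\succeq I_k$. Polynomials are dense in $L^2(f)$. So it suffices to prove

$$|\mathrm E[gh]|\le2M^{-1/2}\|\nabla h\|_2$$

for every polynomial $g$ of unit norm that is orthogonal to the polynomials of degree at most $M$.

Let $Z_s=Y+\sqrt s\,Z$, with $Z$ standard normal and independent of $Y$, and let $p_s$ be its density. Put $g_s(x)=\mathrm E[g(Y)\mid Z_s=x]$, and define $h_s$ in the same way. Write $N(s)=\int g_s^2p_s$, which is positive, and $D(s)=\int|\nabla g_s|^2p_s$. Klartag and Putterman (2021, Proposition 2.3 and the proof of Theorem 2.4) show that

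$$\frac d{ds}\int g_sh_sp_s=-\int\nabla g_s'\nabla h_s\,p_s,\qquad \frac d{ds}\frac DN\le\frac1N\int\nabla g_s'(\nabla^2\log p_s)\nabla g_s\,p_s .$$

Their growth condition holds because $f$ has Gaussian tails.

The conditional law of $Y$ given $Z_s$ has Poincaré constant at most $s/(1+s)$. We also have

$$-\nabla^2\log p_s=s^{-1}I_k-s^{-2}\operatorname{Cov}(Y\mid Z_s),\qquad \nabla h_s=s^{-1}\operatorname{Cov}(Y,h(Y)\mid Z_s).$$

It follows that

$$-\nabla^2\log p_s\succeq\frac{I_k}{1+s},\qquad\int|\nabla h_s|^2p_s\le\frac{\|\nabla h\|_2^2}{(1+s)^2}.$$

In particular, $R(s)=(1+s)D/N=-d\log N/d\log(1+s)$ is nonincreasing.

By Jensen's inequality, $p_s$ is at least $\exp(-\mathrm E|Y|^2/(2s))$ times the $\mathcal N(0,sI_k)$ density. With $\tilde Y$ an independent copy of $Y$, a Gaussian integration then gives

$$N(s)\le e^{\mathrm E|Y|^2/(2s)}\,\mathrm E\big[g(Y)g(\tilde Y)e^{Y'\tilde Y/s}\big]=O(s^{-M})\qquad(s\to\infty).$$

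The last step holds because the terms of degree at most $M$ in the exponential series have zero expectation. Since $R$ is nonincreasing, this forces $R\ge M$ everywhere. Thus $N(s)\le(1+s)^{-M}$, and integration by parts gives $\int_0^\infty D(s)(1+s)^{M/2}ds\le2$.

Finally, $\int g_sh_sp_s$ tends to zero as $s\to\infty$. It tends to $\mathrm E[gh]$ as $s\to0$, by the conditional Poincaré inequality. Therefore

$$|\mathrm E[gh]|\le\|\nabla h\|_2\int_0^\infty\frac{\sqrt{D(s)}}{1+s}\,ds\le\|\nabla h\|_2\Big(2\int_0^\infty(1+s)^{-M/2-2}ds\Big)^{1/2}\le\frac{2\|\nabla h\|_2}{\sqrt M}.\quad∎$$

**Proof of Lemma 5.1.** *Regularity.* Let $B_M$ be the largest value of $\|\partial_jg\|_2/\|g\|_2$ over $j$ and over nonzero polynomials $g$ of degree at most $M$. Integration by parts and (R3) give

$$\|\partial_jg\|_2^2=\mathrm E[g\,\partial_jg\,\partial_jV]-\mathrm E[g\,\partial_j^2g]\le(CA^M+B_{M-1})\|g\|_2\|\partial_jg\|_2 .$$

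Hence $B_M\le CMA^M$.

For $T\in\mathcal T$, the law of $TY$ is log-concave. For a polynomial $q$ of degree at most $M$, the Cauchy–Schwarz inequality, (3.1) and (R3) yield

$$|\mathrm Eq^2(TY)-\mathrm Eq^2(Y)|\le Cn^{-1/4}A^{2M}\{\mathrm Eq^2(TY)+\mathrm Eq^2(Y)\}.$$

For small $a_0$ and large $n$, it follows that $\|q(TY)\|_8\le2A^M\|q\|_2$.

Apply this to $g$ and its partial derivatives, and use $\|(1+|Y|)^2\|_8\le Ck$. The left side of (4.3) is then at most $Ck^3M^2A^{3M}\|g\|_2$. Also, $k\le\dim\mathcal G_{\rm pol}\le k^{2M}$. We have $k^M\le n^{a_0}$ and $A^M\le n^{a_0\log A/\log2}$. A sufficiently small absolute $a_0$ therefore gives regularity and $k\log n\le L$.

*Approximation on $\mathcal F_k$.* For a unit vector $v=(s,t')'$,

$$v'\ell=s\,\partial_1V+y_1\,t'\nabla V-(t'z)\,\partial_1V.$$

The norm of its gradient is at most $C(1+|y_1|+|t'z|+|\partial_1V|+|t'\nabla V|)$, which is bounded in $L^2(f)$ independently of $k$. Lemma A.1 gives a squared error of at most $C/M$. By symmetry, the polynomial projection of a function odd in $y_1$ is again odd in $y_1$, so it lies in $\mathcal G_{\rm pol}$.

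*Approximation on $\mathcal E_k$.* We may assume $k\ge5$. Write $V(y)=U(r)$, where $r^2=y'Qy$ and $Q=\nabla^2V(0)$, and put $h(y)=U'(r)/r$. The matrix $Q^{-1/2}\nabla^2V\,Q^{-1/2}$ has eigenvalues $h$ and $U''(r)$, so both lie in $[\kappa^{-2},\kappa^2]$. Hence $|\nabla h(y)|\le C/|y|$.

We have $v'\ell=hq$, where $q=D_v(y'Qy/2)$ belongs to $\mathcal G_{\rm pol}$ and satisfies $\|q\|_4\le C$. The Poincaré inequality, applied to $h-\mathrm Eh$ and to its square, gives $\|h-\mathrm Eh\|_4^2\le5\kappa\|\nabla h\|_4^2$. Thus

$$\delta(f,\mathcal G_{\rm pol})\le C(\mathrm E|Y|^{-4})^{1/2}.$$

Finally, integration by parts and $\nabla V(0)=0$ give

$$(k-4)\,\mathrm E|Y|^{-4}=\mathrm E\big[|Y|^{-4}Y'\nabla V\big]\le\kappa\,(\mathrm E|Y|^{-4})^{1/2}.$$

So $(\mathrm E|Y|^{-4})^{1/2}\le\kappa/(k-4)$. ∎

**Proof of Lemma 5.2.** The densities will be multiplicative perturbations of $f_0$, driven by a random function $w$ of $z$. Put

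$$p=\lceil8\log n/\log k\rceil,\qquad r=\lfloor d/p\rfloor .$$

For large $n$, we have $p\le(\log n)/2\le k^{1/4}/2$. Hence $r\ge k^{3/4}\ge p^3$, $r\ge(\log n)^3$ and $r^{-p}\le n^{-6}$.

*A random function of high degree.* Let $j_0$ be a zero of the Bessel function $J_0$, and set

$$\varphi(t)=j_0\cos(2\pi\Phi(t)),\qquad u(t)=(\cos\varphi(t),\sin\varphi(t))'.$$

The curve $u$ is even, takes values in the unit circle, and has bounded first and second derivatives. Its mean under the standard normal law is $(J_0(j_0),0)'=0$.

Choose $p$ disjoint groups of $r$ coordinates of $z$. Let $x_l(z)\in\mathbb R^{2r}$ stack the vectors $u(z_j)$ of group $l$, so that $|x_l(z)|=\sqrt r$. Let $W$ be a $p$-linear form on $\mathbb R^{2r}$ with independent standard normal coefficients, and define

$$G(x)=r^{-p/2}W(x_1,\dots,x_p),\qquad F=G/\sqrt p.$$

Let $\zeta$ be a smooth function with values in $[0,1]$, equal to one on $[0,8]$ and to zero on $[9,\infty)$. Put

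$$H=\tanh(F)\,\zeta(|\nabla F|^2),\qquad w(z)=c_0H(x(z)),$$

where $c_0$ is a small absolute constant. The function $w$ is even in every coordinate.

*Smoothness.* Let $\|W\|$ be the maximum of $|W|$ over $p$-tuples of unit vectors. The unit sphere of $\mathbb R^{2r}$ has a $1/(2p)$-net with at most $(5p)^{2r}$ points, and $\|W\|$ is at most twice the maximum over $p$-tuples from this net. The Gaussian tail bound gives

$$\|W\|\le2\sqrt{8rp\log(5p)} \tag{A.6}$$

except with probability at most $2(5p)^{-2rp}$.

By multilinearity, the $j$th derivative of $G$ at $x(z)$ has norm at most $\|W\|(p/r)^{j/2}$. Under (A.6), the second and third derivatives of $F$ at $x(z)$ are therefore bounded by an absolute constant, since $r\ge p^3$.

The cutoff bounds $|\nabla F|$ by 3 on the support of $H$. So $H$ has bounded gradient and Hessian at every $x(z)$. The map $z\mapsto x(z)$ acts coordinatewise, and the chain rule yields

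$$|w|+|\nabla w|+\|\nabla^2w\|\le Cc_0\quad\text{on }\mathbb R^d. \tag{A.7}$$

*Values at random points.* For fixed $z$, the variable $G(x(z))$ is standard normal. Also, $|\nabla F(x(z))|^2$ is an average of $p$ variables, each distributed as $\chi^2_{2r}/r$. Hence

$$\mathrm P\big[|\nabla F(x(z))|^2>8\big]\le pe^{-r}. \tag{A.8}$$

The correlation between $G(x(z))$ and $G(x(\tilde z))$ is $\prod_l\{x_l(z)'x_l(\tilde z)/r\}$. For independent standard normal $z$ and $\tilde z$, its mean square is at most $r^{-p}\le n^{-6}$, because $u$ is centered.

Let $Z_1,Z_2,\dots$ be independent standard normal vectors. By (R2), applied conditionally on them, for $j\le n$,

$$d_{\rm TV}\Big(\big(Z_i,G(x(Z_i))\big)_{i\le j},\ (Z_i,N_i)_{i\le j}\Big)\le Cjn^{-3}, \tag{A.9}$$

where the $N_i$ are independent standard normal variables, independent of the $Z_i$.

The Gaussian measure of $\{z:|G(x(z))|\ge1/2\}$ is a function of $W$. Its mean exceeds $0.61$, and its variance is at most $Cn^{-3}$ by (A.9) with $j=2$. Apply Chebyshev's inequality to it, and Markov's inequality to (A.8). Outside an event of probability $C/n$, there is then a set of Gaussian measure at least $1/2$ on which

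$$|w|\ge c_0\tanh\big(1/(2\sqrt p)\big).$$

The Gaussian integral of $(v'z)^2$ over any such set is at least $c|v|^2$. Thus

$$\mathrm E[(v'Z_1)^2w^2(Z_1)\mid W]\ge c|v|^2/p\qquad\text{for all }v\in\mathbb R^d. \tag{A.10}$$

*The densities.* Fix a nonzero, smooth, even, compactly supported function $\chi$ with $\mathrm E\chi(N_1)=\mathrm E[N_1^2\chi(N_1)]=0$. Write $t=y_1/\sqrt\lambda$, and put

$$f(y)=f_0(y)\{1+w(z)\chi(t)\}.$$

For small $c_0$, we have $|w\chi|\le1/2$. So $f$ is a density for every $W$. It is even in every coordinate, its covariance matrix is $\Sigma_0$, and its $z$-marginal is standard normal.

Let $\Pi$ be the law of $f$, conditioned on (A.6) and (A.10). By (A.7), we can choose $c_0$ so that $\|\nabla^2V-\Sigma_0^{-1}\|\le1/8$. This gives the Hessian bounds.

By symmetry, $b=0$. For $v\in e_1^\perp$,

$$v'\ell=\ell^0-\frac{D_v(w\chi)}{1+w\chi},\qquad\ell^0=(1-\lambda^{-1})\,y_1v'z,$$

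where

$$D_v(w\chi)=\sqrt\lambda\,t\chi(t)\,v'\nabla w-\lambda^{-1/2}\chi'(t)\,(v'z)\,w .$$

The conditions on $\chi$ imply $\mathrm E[N_1\chi'(N_1)]=0$. Hence both $(\ell^0)^2w\chi$ and $\ell^0D_v(w\chi)$ have mean zero under $f_0$. Consequently,

$$v'J_fv=\frac{(\lambda-1)^2}{\lambda}|v|^2+\int\frac{\{D_v(w\chi)\}^2}{1+w\chi}\,f_0 .$$

The functions $t\chi(t)$ and $\chi'(t)$ are linearly independent, since $\chi$ is nonzero and has compact support. Integrating first in $t$, the last term is thus at least $c\,\mathrm E[(v'Z_1)^2w^2(Z_1)\mid W]$. By (A.10), this proves (i).

*Indistinguishability.* We alter the mixture in three steps.

1. Remove the conditioning on $W$. This costs at most $C/n$ in total variation.
2. Replace each $w(Z_i)$ by $c_0\tanh F(x(Z_i))$. By (A.8), this costs at most $npe^{-r}$.
3. Replace the values $G(x(Z_i))$ by the independent variables $N_i$. By (A.9), this costs at most $Cn^{-2}$.

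The resulting likelihood ratio with respect to $f_0^{\otimes n}$ is

$$\prod_{i=1}^n\mathrm E\big[1+c_0\tanh(N_i/\sqrt p)\,\chi(t_i)\big]=1 .$$

This proves (ii). ∎

**Proof of Proposition 5.1.** *Parts (i) and (iii).* The loss never exceeds one, so (i) is trivial if $M<2$. In (iii), $M\ge2$ holds by assumption.

Let $\bar\delta$ be the supremum of $\delta(f,\mathcal G_{\rm pol})$ over the class considered. Put $\varepsilon=C_1(\bar\delta+n^{-1/9})$, with $C_1$ large. We may assume $\varepsilon<1$, and then $\delta_*\le\Gamma_{11}/2$.

By Lemmas 4.1 and 5.1, and because $J_f\succeq\kappa^{-1}I_d$ and $|b|\le C$, the power at any $\tau$ with $\sqrt n|\tau|\le k\log n$ is at least

$$\pi\big((1-\varepsilon/4)\,n\tau'J_f\tau\big)-2n^{-1/9}.$$

If $(1-\varepsilon)n\tau'J_f\tau\ge\nu_k$, the argument of $\pi$ is at least $(1+\varepsilon/2)\nu_k$. By Lemma 3.1, the power is then at least $\gamma$ for large $C_1$. So the loss is at most $\varepsilon$.

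It remains to insert the bounds of Lemma 5.1. We have $1/M\le C\log k/\log n$ and $n^{-1/9}\le C\log k/\log n$. In (iii), we also have $n^{-1/9}\le1/k$.

*Part (ii).* Take $\Pi$ from Lemma 5.2, with $\lambda=4$. Its densities, and $f_0$, belong to $\mathcal F_k$. They satisfy

$$J_f\succeq(1+4t)J_{f_0},\qquad t=c\log k/\log n\le1/4.$$

By Lemma 5.2(ii), a test $\phi$ of level $\alpha$ has size at most $\alpha+C/n$ under $\mathrm P_{0,0;f_0}$.

Suppose that its loss is smaller than $t$. Take any $\tau$ with $n\tau'J_{f_0}\tau=(1-t)\nu_k$. Then $\sqrt n|\tau|\le k\log n$ and, for $\Pi$-almost every $f$,

$$(1-t)\,n\tau'J_f\tau\ge(1-t)^2(1+4t)\,\nu_k\ge\nu_k.$$

So $\mathrm E_{0,\tau;f}[\phi]\ge\gamma$ for these $f$. Total variation distance is unchanged when all observations are rotated by $O_\tau$. Hence $\mathrm E_{0,\tau;f_0}[\phi]\ge\gamma-C/n$ on the whole sphere.

Apply Proposition 3.1(i) to $f_0$, for which $b=0$, and then Lemma 3.1. This gives

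$$\gamma-C/n\le\pi((1-t)\nu_k)+Cn^{-1/16}\le\gamma-ct+Cn^{-1/16}.$$

Since $t\ge c/\log n$, this is impossible for large $n$. Only $\theta=0$ and the densities of Lemma 5.2 were used, so the bound holds in the stated submodel.

*The equivalence.* Sufficiency follows from (i) and Proposition 4.1. If $\log k_n/\log n$ stays away from zero along a subsequence, then $k_n\ge(\log n)^4$ eventually on that subsequence, and (ii) applies. ∎

## References

Anderson, T. W. (1963). Asymptotic theory for principal component analysis. *Ann. Math. Statist.* **34** 122–148.

arXiv:2612.27425. Learning a distribution can be exponentially easier than learning its score.

arXiv:2612.44755. Gaussian-rate polynomial approximation for strongly log-concave measures.

Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators.* Springer.

Bentkus, V. (2005). A Lyapunov-type bound in $\mathbb R^d$. *Theory Probab. Appl.* **49** 311–323.

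Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* **89** 1012–1016.

Bickel, P. J. (1982). On adaptive estimation. *Ann. Statist.* **10** 647–671.

Bizeul, P. and Klartag, B. (2025). Entropy and learning of Lipschitz functions under log-concave measures. arXiv:2509.10355.

Bourgain, J. (1991). On the distribution of polynomials on high dimensional convex sets. *Lecture Notes in Math.* **1469** 127–137.

Cholaquidis, A., Cuesta-Albertos, J., Fraiman, R. and Hernández-Banadik, M. (2026). Testing invariance under parameterized group actions. arXiv:2604.09317.

Cox, D. D. (1985). A penalty method for nonparametric estimation of the logarithmic derivative of a density function. *Ann. Inst. Statist. Math.* **37** 271–288.

Hallin, M., Paindaveine, D. and Verdebout, T. (2010). Optimal rank-based testing for principal components. *Ann. Statist.* **38** 3245–3299.

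Huang, Z. and Sen, B. (2023). Multivariate symmetry: Distribution-free testing via optimal transport. arXiv:2305.01839.

Hudecová, Š. and Šiman, M. (2021). Testing axial symmetry by means of directional regression quantiles. *Electron. J. Stat.* **15** 2690–2715.

Hyvärinen, A. (2005). Estimation of non-normalized statistical models by score matching. *J. Mach. Learn. Res.* **6** 695–709.

Ilmonen, P. and Paindaveine, D. (2011). Semiparametrically efficient inference based on signed ranks in symmetric independent component models. *Ann. Statist.* **39** 2448–2476.

Klartag, B. and Putterman, E. (2021). Spectral monotonicity under Gaussian convolution. arXiv:2107.09496.

Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory.* Springer.

Paindaveine, D., Remy, J. and Verdebout, T. (2020). Testing for principal component directions under weak identifiability. *Ann. Statist.* **48** 324–345.

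Stein, C. (1956). Efficient nonparametric testing and estimation. *Proc. Third Berkeley Symp. Math. Statist. Probab.* **1** 187–195.

Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* **3** 267–284.

Tyler, D. E. (1981). Asymptotic inference for eigenvectors. *Ann. Statist.* **9** 725–736.

Wang, Z., Yang, Q. and Han, X. (2026). Robust inference for spiked eigenspace under elliptical distributions. arXiv:2611.00538.
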